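\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\RZ}{\mathbb{R}/\mathbb{Z}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Primes with every possible binary and decimal digit sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every $k\geq 1$ there is a prime with exactly $k$ ones in its binary expansion. We also prove that the decimal digit sums of the primes are precisely $3$ and the integers $k\geq 2$ not divisible by $3$. The proofs use the recently established Riemann hypothesis for Dirichlet $L$-functions, together with existing computations for $k<3000$.
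\end{abstract}

\maketitle

\section{Introduction}
Let $s_g(n)$ be the sum of the digits of $n$ in base $g$. In 2009, Drmota, Mauduit and Rivat \cite{DMR} obtained a local limit theorem for $s_g$ on the primes, extending the solution of a problem of Gelfond by Mauduit and Rivat \cite{MR}. It has the following consequence.
\begin{theorem}[{\cite{DMR}}]\label{dmrthm}
For each $g\geq 2$, every sufficiently large integer $k$ coprime to $g-1$ equals $s_g(p)$ for some prime $p$.
\end{theorem}
The coprimality condition comes from the congruence $s_g(n)\equiv n\pmod{g-1}$. In bases $2$ and $10$ it is conjectured that only the obvious values of $k$ are missed. For $g=2$ this is the question of whether there is a prime of every Hamming weight; see \cite[A061712]{OEIS}, and \cite{Wagstaff} for related heuristics. For $g=10$ the conjecture is recorded in \cite[A067523 and A133223]{OEIS}, and it is implicit in Guy's questions on the least prime with a given digit sum \cite[\S A3]{Guy}.

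To our knowledge, the only numerical form of Theorem \ref{dmrthm} is due to Lehmann \cite{Lehmann}, who showed that $k\geq 1.78\cdot 10^{32}$ suffices when $g=10$. Searches for suitable primes, by contrast, reach only a few thousand. In this paper we close the gap in both bases.
\begin{theorem}\label{binthm}
For every integer $k\geq 1$ there is a prime with exactly $k$ ones in its binary expansion.
\end{theorem}
\begin{theorem}\label{decthm}
A positive integer $k$ is the sum of the decimal digits of a prime if and only if $k=3$, or $k\geq 2$ and $3\nmid k$.
\end{theorem}
Both theorems are deduced from the next estimate, where $\Lambda$ is the von Mangoldt function.
\begin{theorem}\label{mainthm}
Let $(g,W,\lambda_0)=(2,2,6000)$ or $(10,30,666)$, and let $x=g^\lambda$ for an integer $\lambda\geq\lambda_0$. Then, for every integer $k$,
\begin{equation*}
\Bigg|\sum_{\substack{n<x\\ s_g(n)=k}}\Lambda(n)-\frac{W}{\varphi(W)}\sum_{\substack{n<x,\ (n,W)=1\\ s_g(n)=k}}1\Bigg|\leq x\exp\left(-\tfrac18\sqrt{\log x}\right).
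\end{equation*}
\end{theorem}
The corresponding error term in \cite{DMR} is $O(x(\log x)^{-1+\epsilon})$. Theorem \ref{mainthm} produces the required primes for $k\geq 3000$ in base $2$ and for $k\geq 2996$ in base $10$. For smaller $k$ we rely on two computations reported in \cite{OEIS}, which are stated in Section \ref{sectnot} and which we have not repeated. Unlike \cite{DMR} and \cite{Lehmann}, we also use the Riemann hypothesis for Dirichlet $L$-functions, of which a formally verified proof was released in November 2026 \cite{Alpoge,Banks}. It enters only through Lemma \ref{grhlem}.

As in \cite{DMR}, the task is to estimate $\sum_{n<x}\Lambda(n)e(\alpha s_g(n))$ for all $\alpha$. The method of moments used there requires $\|(g-1)\alpha\|$ to be smaller than a negative power of $\log x$. Just outside that range, bilinear estimates save very little, and this forces $x$ to be enormous. We instead bound the $\frac74$-th moment of the Fourier transform of $e(\alpha s_g(n))$, which gives major arcs of \emph{fixed} width. On the remaining arcs we refine the method of \cite{MR}, so that the saving is essentially given by the true size of this Fourier transform at the edge of the major arcs. Fourier norms of digital functions have been combined with exponential sums over primes before, notably by Bourgain \cite{Bourgain} and, with fractional moments, by Maynard \cite{Maynard}.

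The paper is organised as follows. Section \ref{sectnot} fixes notation and lists the results that we quote. Section \ref{sectpre} contains the estimates for the Fourier transform. The major and minor arcs are treated in Sections \ref{sectmaj} and \ref{sectmin}, and Theorems \ref{binthm}--\ref{mainthm} are proved in Section \ref{sectproof}. Section \ref{sectimp} discusses how the results might be extended.

\section{Notation and setup}\label{sectnot}
We write $e(y)=e^{2\pi iy}$, and $\|y\|$ for the distance from $y$ to the nearest integer. A star on a sum restricts it to reduced residues. Unless stated otherwise, $g\in\{2,10\}$, $\lambda\geq\lambda_0$, and
\begin{equation*}
x=g^\lambda,\qquad \LL=\log x,\qquad \EE=\exp(-\sqrt{\LL}/8),\qquad Q=x^{1/4},\qquad U=x^{0.33}.
\end{equation*}
The following constants depend on the base.
\begin{equation*}
\begin{array}{c|ccccccccc}
g&\lambda_0&W&\alpha_0&\eta&\gamma&\tau&\rho&K_0&C_0\\ \hline
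2&6000&2&1/18&4/9&0.0219&0.007&1.03&24&9.7\\
10&666&30&1/43&0.386&0.0382&0.015&1.119&13.6&7.3
\end{array}
\end{equation*}
In both cases $\LL>1533$. Hence, for $a\leq 2$, the functions $\LL^ax^{-b}/\EE$ with $b\geq 0.007$, and $\LL^a\exp(-b\sqrt\LL)/\EE$ with $b\geq 0.4$, decrease with $\lambda$. Upper bounds for them need only be checked at $\lambda=\lambda_0$, where
\begin{equation*}
(\LL,\EE)=(4158.88\ldots,\,0.000315\ldots)\quad\text{or}\quad(1533.52\ldots,\,0.007483\ldots)
\end{equation*}
for $g=2$ or $g=10$ respectively. Every numerical inequality in our proofs can be checked on a calculator.

For real $\alpha$, put $f(n)=e(\alpha s_g(n))$ and
\begin{equation*}
S(\alpha)=\sum_{n<x}\Lambda(n)f(n),\qquad S_0(\alpha)=\frac{W}{\varphi(W)}\sum_{\substack{n<x\\(n,W)=1}}f(n).
\end{equation*}
The major arcs are
\begin{equation*}
\MM=\{\alpha\in\RZ:\ \|(g-1)\alpha\|\leq(g-1)\alpha_0\},
\end{equation*}
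and they have total measure $2(g-1)\alpha_0<1/2$.

\subsection{The Fourier transform}
Define
\begin{equation*}
D(y)=D_g(y)=\left|\frac{\sin\pi gy}{g\sin\pi y}\right|,\qquad F_\ell(\theta)=g^{-\ell}\sum_{0\leq n<g^\ell}f(n)e(n\theta),\qquad P_\ell=|F_\ell|,
\end{equation*}
with $D=1$ at the integers. Summing over each digit separately gives
\begin{equation}\label{prodeq}
P_\ell(\theta)=\prod_{0\leq j<\ell}D(\alpha+g^j\theta),\qquad P_{j+\ell}(\theta)=P_j(\theta)P_\ell(g^j\theta).
\end{equation}
Following Fouvry and Mauduit \cite{FM}, we study these products with transfer operators. For a function $\phi$ on $\RZ$ let
\begin{equation*}
\TT_\beta\phi(\theta)=\sum_{gy=\theta}D(\alpha+y)^{2\beta}\phi(y),\qquad\text{so that}\qquad \TT_\beta^\ell1(\theta)=\sum_{g^\ell y=\theta}P_\ell(y)^{2\beta},
\end{equation*}
where the sums are over $y\in\RZ$. By Parseval's identity,
\begin{equation}\label{parseq}
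\sum_{g^\ell y=\theta}P_\ell(y)^2=1.
\end{equation}
Put $c=\pi^2(g^2-1)/3$. The expansion $\log\frac{\sin\pi y}{\pi y}=-\sum_{m\geq1}\zeta(2m)y^{2m}/m$ and the inequality $10\sin(\pi/10)>3$ show that
\begin{equation}\label{Deq}
D(y)^2\leq e^{-cy^2}\quad(|y|\leq 1/g),\qquad D_{10}(y)\leq\tfrac13\quad(\|y\|\geq\tfrac1{10}).
\end{equation}
Finally, the multiplicativity of Ramanujan sums gives
\begin{equation}\label{S0eq}
S_0(\alpha)=x\sum_{q\mid W}\frac{\mu(q)}{\varphi(q)}\sideset{}{^*}\sum_{a\bmod q}F_\lambda(a/q).
\end{equation}

\subsection{Quoted results}
\begin{theorem}[{Alp\"oge, with Claude \cite{Alpoge}; see \cite[Theorem 1.1]{Banks}}]\label{grhthm}
No Dirichlet $L$-function has a zero with real part greater than $1/2$.
\end{theorem}
The two computations that we need are these.
\begin{itemize}
\item[(C1)] For each $1\leq k\leq 3320$ there is a prime $p$ with $s_2(p)=k$. The least such primes were tabulated by Noe and Greathouse \cite[A061712]{OEIS}.
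\item[(C2)] For each $10<k\leq 2995$ with $3\nmid k$ there is a prime $p$ with $s_{10}(p)=k$, and even one whose digits are all $2$ or $3$ \cite[A133223]{OEIS}.
\end{itemize}
We also use three standard tools; see \cite{Montgomery} and, for Bernstein's inequality, \cite{Zygmund}. Let $F(\theta)=\sum_{0\leq n<N}a_ne(n\theta)$, and let the points $\theta_r$ be $\delta$-spaced modulo $1$. The large sieve states that
\begin{equation}\label{lseq}
\sum_r|F(\theta_r)|^2\leq(N+\delta^{-1})\sum_n|a_n|^2.
\end{equation}
Gallagher's lemma and Bernstein's inequality give
\begin{equation}\label{galeq}
\sum_r|F(\theta_r)|\leq\delta^{-1}\int_0^1|F|+\frac12\int_0^1|F'|\leq(\delta^{-1}+\pi N)\int_0^1|F|.
\end{equation}
Lastly, for $H>2$, Selberg's majorant of an interval $I$ is a function $w\geq 1_I$ on $\mathbb{R}$ with
\begin{equation}\label{seleq}
\sum_{m\in\mathbb{Z}}w(m)=|I|+H,\qquad\sum_{m\in\mathbb{Z}}w(m)e(my)=0\quad\text{if }\|y\|\geq 1/H.
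\end{equation}

\section{Some preliminary results}\label{sectpre}
Our first lemma reduces several maximisation problems to the evaluation of a short sum at one point.

\begin{lemma}\label{conclem}
Let $g\geq 2$ be any integer and $0<\beta<1$. There is a function $E_{g,\beta}$ on $[0,1]$ such that
\begin{equation*}
\sum_{a\bmod g}D_g(y+a/g)^{2\beta}=E_{g,\beta}(\sin^2\pi gy).
\end{equation*}
Both $E_{g,\beta}^{1/\beta}$ and $E_{g,\beta}$ are increasing and concave.
\end{lemma}
\begin{proof}
Define $J$ on $[0,\infty)$ by
\begin{equation*}
J(\sinh^2gv)=\frac{\sinh^2gv}{\sinh^2v}=\sum_{|m|<g}(g-|m|)\cosh 2mv\qquad(v\geq0).
\end{equation*}
The derivative of $\cosh 2mv$ with respect to $\sinh^2gv$ is $2m\sinh(2mv)/(g\sinh 2gv)$, which is non-negative and non-increasing in $v$. So $J$ is increasing and concave.

Let $t=\sin^2\pi gy>0$ and $w_a=\sin^2\pi(y+a/g)$, so that $D_g(y+a/g)^2=t/(g^2w_a)$. With $z=\sinh^2v$ we have $z+w_a=|\sinh(v+\pi i(y+a/g))|^2$, and hence
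\begin{equation*}
\prod_{a\bmod g}(z+w_a)=4^{1-g}(\sinh^2gv+t).
\end{equation*}
Put $\sinh^2gv=tu$. Then $z=tu/J(tu)$, and logarithmic differentiation shows that $\sum_a\mathrm{d}z/(z+w_a)=\mathrm{d}u/(1+u)$. Since $w^{-\beta}=\frac{\sin\pi\beta}{\pi}\int_0^\infty z^{-\beta}(z+w)^{-1}\mathrm{d}z$, we obtain
\begin{equation*}
\sum_{a\bmod g}D_g(y+a/g)^{2\beta}=\frac{\sin\pi\beta}{\pi}\int_0^\infty\left(\frac{J(tu)}{g^2u}\right)^\beta\frac{\mathrm{d}u}{1+u}.
\end{equation*}
This also holds for $t=0$, when both sides equal $1$. By the reverse Minkowski inequality, the $L^\beta$ quasi-norm is concave on non-negative functions. Thus $E_{g,\beta}^{1/\beta}$ is increasing and concave, and so is its $\beta$-th power.
\end{proof}

Direct evaluation gives
\begin{equation}\label{valeq}
E_{10,1/2}(1)=2.4288\ldots,\quad E_{5,1/2}(1)=1.9888\ldots,\quad E_{5,1/2}(\tfrac12)=1.7174\ldots.
\end{equation}
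We also need a tangent line when $\beta=7/8$. For $t=\sin^2\pi gy\in(0,1)$,
\begin{equation*}
E_{g,\beta}'(t)=\frac{\beta}{t}\sum_{a\bmod g}D_g(y+a/g)^{2\beta}\left(1-\frac{\tan(\pi gy)\cot\pi(y+a/g)}{g}\right).
\end{equation*}
Taking $\sin^2\pi y=0.05$ for $g=2$, and $y=1/40$ for $g=10$, we find
\begin{align*}
E_{2,7/8}(0.19)&=1.02882\ldots,& E_{2,7/8}'(0.19)&=0.1088\ldots,\\
E_{10,7/8}(0.5)&=1.1197\ldots,& E_{10,7/8}'(0.5)&=0.1799\ldots.
\end{align*}
By concavity, for all $0\leq t\leq1$,
\begin{equation}\label{taneq}
E_{g,7/8}(t)\leq1+A+Bt,\qquad(A,B)=\begin{cases}(0.0082,\,0.11),&g=2,\\(0.03,\,0.18),&g=10.\end{cases}
\end{equation}

We can now prove the moment estimate that determines the width of the major arcs.

\begin{lemma}\label{momlem}
If $\alpha\in\MM$, then
\begin{equation*}
\sum_{h\bmod x}P_\lambda(h/x)^{7/4}\leq1.27\rho^\lambda\leq1.27x^{0.04884}.
\end{equation*}
\end{lemma}
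\begin{proof}
Put $\omega=e((g-1)\alpha)$ and $\xi(\theta)=e(g\alpha+\theta)$. From the expansion $D(y)^2=g^{-2}\sum_{|m|<g}(g-|m|)e(my)$ we get
\begin{equation*}
\TT_11=1,\qquad\TT_1\xi=(1-1/g)\omega+\omega\xi/g.
\end{equation*}
Consider the test function
\begin{equation*}
\phi=1-b-\re(z\xi),\qquad z=\frac{B}{2(\rho-\omega/g)},\qquad b=\frac{B}{2(\rho-1/g)}.
\end{equation*}
As $|z|\leq b<0.104$, we have $1/1.27\leq\phi\leq1$. Now $D^{7/4}\geq D^2$ and $\sin^2\pi(g\alpha+\theta)=(1-\re\xi(\theta))/2$, so \eqref{taneq} gives
\begin{align*}
\TT_{7/8}\phi&\leq\TT_1\phi+(\TT_{7/8}1-1)\leq\TT_1\phi+A+\tfrac B2(1-\re\xi)\\
&=1-b+A+\tfrac B2-(1-1/g)\re(z\omega)-\rho\re(z\xi).
\end{align*}
Therefore $\TT_{7/8}\phi\leq\rho\phi$ provided that
\begin{equation}\label{rhoeq}
A+\frac B2\left(1-\frac{(g-1)(g\rho\re\omega-1)}{g^2\rho^2+1-2g\rho\re\omega}\right)\leq(\rho-1)(1-b).
\end{equation}
The left-hand side decreases as $\re\omega$ increases, and $\re\omega\geq\cos(2\pi(g-1)\alpha_0)$ on $\MM$. For $g=2$ the left-hand side is therefore below $0.0258$, while the right-hand side exceeds $0.0268$. For $g=10$ the corresponding numbers are $0.1078$ and $0.1084$. So \eqref{rhoeq} holds, and $\TT_{7/8}^\lambda1\leq1.27\,\TT_{7/8}^\lambda\phi\leq1.27\rho^\lambda$.
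\end{proof}

Off the major arcs we need a pointwise bound. When $\alpha$ is near $\alpha_0$, the choice $\theta=0$ shows that the following exponent is close to best possible.

\begin{lemma}\label{suplem}
If $\alpha\notin\MM$, then $P_\ell(\theta)\leq1.14g^{-\gamma\ell}$ for all $\ell\geq0$ and all $\theta$.
\end{lemma}
\begin{proof}
Let $a$ and $y_j$ be the representatives in $(-\frac12,\frac12]$ of $(g-1)\alpha$ and $\alpha+g^j\theta$. After changing the signs of $\alpha$ and $\theta$ if necessary, $a>(g-1)\alpha_0$. Put $Y=1/(2g+2)$ and $v=2\alpha_0/(g-1)$, and call an index $j\in[0,\ell)$ \emph{small} if $|y_j|<Y$.

We always have $gy_j-y_{j+1}\equiv a\pmod1$. If $j$ and $j+1$ are both small, this congruence is an equality, and so
\begin{equation*}
y_j^2-\alpha_0^2\geq2\alpha_0(y_j-\alpha_0)\geq v(y_{j+1}-y_j).
\end{equation*}
Hence, for a maximal run $j_1\leq j\leq j_2$ of small indices,
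\begin{equation*}
\sum_{j=j_1}^{j_2}(y_j^2-\alpha_0^2)\geq v(y_{j_2}-y_{j_1})+y_{j_2}^2-\alpha_0^2\geq-d,\qquad d:=\frac{v^2}{4}+vY+\alpha_0^2.
\end{equation*}
For $g=2$ we have $d=2/81=Y^2-\alpha_0^2$, and for $g=10$ we have $d<0.000783<Y^2-\alpha_0^2$. Every run, except possibly the last, is followed by an index that is not small. It follows that
\begin{equation*}
\sum_{0\leq j<\ell}\min(y_j^2,Y^2)\geq\ell\alpha_0^2-d.
\end{equation*}
By \eqref{Deq}, $D(y_j)^2\leq\exp(-c\min(y_j^2,Y^2))$. The lemma follows from \eqref{prodeq}, since $e^{cd/2}<1.14$ and $c\alpha_0^2/2>\gamma\log g$.
\end{proof}

The last two lemmas hold for every $\alpha$. The first is an explicit form of estimates from \cite{FM,MR}.

\begin{lemma}\label{l1lem}
For all $\ell\geq0$, $m\geq1$ and $\theta$,
\begin{align}
\sum_{g^\ell y=\theta}P_\ell(y)&\leq1.04g^{\eta\ell},\label{l1eq}\\
\sum_{g^{m-1}\leq q<g^m}\frac1q\sideset{}{^*}\sum_{a\bmod q}P_{2m}(a/q)&\leq4.4g^{1-(1-2\eta)m}.\label{fareyeq}
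\end{align}
\end{lemma}
\begin{proof}
For $g=10$, Lemma \ref{conclem} and \eqref{valeq} give $\TT_{1/2}1<10^\eta$. For $g=2$ we have $(\TT_{1/2}1(\theta))^2=1+|\sin\pi(2\alpha+\theta)|$. So $\TT_{1/2}1\leq\sqrt2<1.04\cdot2^\eta$ and, by the Cauchy--Schwarz inequality, $\TT_{1/2}^21\leq(2+\sqrt2)^{1/2}<2^{2\eta}$. Iteration proves \eqref{l1eq}.

Integrating \eqref{l1eq} gives $\int_0^1P_\ell\leq1.04g^{(\eta-1)\ell}$. The fractions in \eqref{fareyeq} are $g^{-2m}$-spaced, so \eqref{fareyeq} follows from \eqref{galeq} and $1.04(1+\pi)<4.4$.
\end{proof}

If $d$ divides a power of $g$, let $j(d)$ be the least $j\geq0$ with $d\mid g^j$, and put
\begin{equation*}
\kappa(d)=\sup_\theta\sum_{y_1,y_2}P_{j(d)}(y_1)P_{j(d)}(y_2).
\end{equation*}
Here the sum is over $y_1,y_2\in\RZ$ such that $g^{j(d)}y_1=g^{j(d)}y_2=\theta$ and $y_1-y_2$ has order exactly $d$.

\begin{lemma}\label{pairlem}
Summing over all $d$ that divide a power of $g$, we have
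\begin{equation*}
\sum_d\frac{\kappa(d)}{d}g^{2\gamma j(d)}\leq K_0.
\end{equation*}
\end{lemma}
\begin{proof}
For $g=2$, \eqref{l1eq} bounds the sum by $1.04^2/(1-2^{2\eta+2\gamma-1})<24$. Now let $g=10$. For $r\in\{2,5,10\}$ put
\begin{equation*}
A_r(y)=\sum_{a\bmod r}D(y+a/r),\qquad b_r=\sup_y\sum_{0\leq h<10/r}A_r(y+h/10)^2.
\end{equation*}
We claim that
\begin{equation}\label{beq}
b_{10}\leq5.9,\qquad b_5\leq2.95,\qquad b_2\leq1.4.
\end{equation}
The first bound is immediate from Lemma \ref{conclem} and \eqref{valeq}. For the second, write $D(y)=|\cos5\pi y|D_5(y)$, $t=\sin^25\pi y$ and $Z=E_{5,1/2}^2$. As $Z$ is concave and increasing,
\begin{equation*}
A_5(y)^2+A_5(y+\tfrac1{10})^2=(1-t)Z(t)+tZ(1-t)\leq Z(2t(1-t))\leq Z(\tfrac12)<2.95.
\end{equation*}
For the third, we have $2D(y)D(y+\frac12)=\frac15|\sin10\pi y|D_5(2y)$. With \eqref{parseq} this gives $b_2\leq1+\frac15E_{5,1/2}(1)<1.4$.

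Let $d>1$ and $r=(d,10)$. In the sum defining $\kappa(d)$, fix $10y_1$ and $10y_2$. Their difference has order $d/r$, and $j(d/r)=j(d)-1$. There are ten choices for $y_1$, and $y_2-y_1$ is confined to one coset $\delta+r^{-1}\mathbb{Z}$. The sum of $D(\alpha+y_1)D(\alpha+y_2)$ over these choices is therefore at most
\begin{equation*}
\sup_y\sum_{0\leq h<10/r}A_r(y+h/10)A_r(y+\delta+h/10)\leq b_r.
\end{equation*}
By \eqref{prodeq}, $\kappa(d)\leq b_r\kappa(d/r)$. If $d=r$, then we may take $\delta=0$ and omit the terms $y_1=y_2$, which sum to $1$. So $\kappa(r)\leq b_r-1$.

Each $d$ is uniquely of the form $10^i$, $10^i2^m$ or $10^i5^m$ with $i\geq0$ and $m\geq1$, and $\kappa(1)=1$. Writing $G=10^{2\gamma}<1.1924$ and using \eqref{beq}, we bound the sum in the lemma by
\begin{equation*}
\frac{1}{1-0.59G}\left(1+\frac{0.2G}{1-0.7G}+\frac{0.39G}{1-0.59G}\right)<13.6.\qedhere
\end{equation*}
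\end{proof}

\section{The major arcs}\label{sectmaj}
In this section we compare $\Lambda$ with Heath-Brown's approximation \cite{HB}
\begin{equation*}
\Lambda_Q(n)=\sum_{q\leq Q}\frac{\mu(q)}{\varphi(q)}\sideset{}{^*}\sum_{a\bmod q}e(an/q).
\end{equation*}
We set $\Lambda(0)=0$, and use the elementary bounds $\sum_{q\leq y}q/\varphi(q)\leq2y$ and $q/\varphi(q)\leq1+\log q/\log2$. The next lemma is an explicit version of an argument of Hardy and Littlewood \cite{HL}.

\begin{lemma}\label{grhlem}
For all real $\theta$,
\begin{equation*}
\Bigg|\sum_{0\leq n<x}(\Lambda(n)-\Lambda_Q(n))e(n\theta)\Bigg|\leq14\LL^3x^{3/4}.
\end{equation*}
\end{lemma}
\begin{proof}
Let $K(y)=\sum_{0\leq m<x}e^{m/x}e(-my)$. Then $|K(y)|\leq\min(3x,0.93/\|y\|)$, so $\int_0^1|K|\leq2\LL$. Also $e^{-n/x}\int_0^1K(y)e(ny)\,\mathrm{d}y$ is the indicator function of $0\leq n<x$. It is therefore enough to prove, for all $\theta$, that
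\begin{equation}\label{smootheq}
\Bigg|\sum_{n\geq0}(\Lambda(n)-\Lambda_Q(n))e^{-n/x}e(n\theta)\Bigg|\leq7\LL^2x^{3/4}.
\end{equation}
By Dirichlet's theorem, $\theta=a/q+y$ with $(a,q)=1$, $q\leq\sqrt x$ and $|y|\leq1/(q\sqrt x)$. Put
\begin{equation*}
z=1/x-2\pi iy,\qquad T=x|z|,\qquad\sigma=1/2+1/\LL.
\end{equation*}
Note that $T\geq1$ and $qT\leq(1+2\pi)\sqrt x$.

We first bound $L'/L$ on average. Let $\chi$ be a character modulo $q$. Put $Z(s)=L(s,\chi)$ if $\chi\neq\chi_0$, and $Z(s)=L(s,\chi)(s-1)/s$ if $\chi=\chi_0$. Partial summation gives $|Z(s)|\leq1+2q|s|\leq4q|s|$ for $\re s>1/2$. By Theorem \ref{grhthm}, $\Phi(s)=\log(4qs/Z(s))$ is holomorphic on this half-plane, and it has non-negative real part. The Schwarz--Pick lemma, and the Poisson inequality for non-negative harmonic functions, now give
\begin{equation*}
|\Phi'(s)|\leq\frac{\re\Phi(s)}{\re s-1/2},\qquad\int_{-\infty}^\infty\frac{\re\Phi(\sigma+it)}{1+t^2/T^2}\,\mathrm{d}t\leq\pi T\re\Phi(\sigma+T).
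\end{equation*}
Since $\sigma+T\geq3/2$, the Euler product shows that $|Z(\sigma+T)|\geq1/9$. Thus $\re\Phi(\sigma+T)\leq\log(72qT)\leq\LL/2+7$. On the line $\re s=\sigma$ we have $|L'/L|\leq|\Phi'|+7$, and so
\begin{equation}\label{LLeq}
\int_{-\infty}^\infty\left|\frac{L'}{L}(\sigma+it,\chi)\right|\frac{\mathrm{d}t}{1+t^2/T^2}\leq0.505\pi T\LL^2.
\end{equation}

By Mellin inversion,
\begin{equation}\label{melleq}
\sum_{n}\Lambda(n)\chi(n)e^{-nz}=\frac{1_{\chi=\chi_0}}{z}-\frac1{2\pi i}\int_{(\sigma)}\frac{L'}{L}(s,\chi)\Gamma(s)z^{-s}\,\mathrm{d}s.
\end{equation}
Moving the contour to $\re s=\sigma$ is legitimate, since $\Gamma(s)z^{-s}$ decays exponentially while $\re\Phi$, by Harnack's inequality, grows at most polynomially. For $s=\sigma+it$ we have, by \cite[(5.6.9)]{DLMF},
\begin{equation*}
|\Gamma(s)|\leq\sqrt{2\pi}\,|s|^{\sigma-1/2}e^{-\pi|t|/2}e^{1/(6|s|)}\leq3.5|s|^{1/\LL}e^{-\pi|t|/2}.
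\end{equation*}
Also $\cos(\arg z)=1/T$, so $|\arg z|\leq\pi/2-1/T$. With $v=|t|/T$ we have $|s|\leq T(1+v)$ and $(1+v)^{1/\LL}e^{-v}\leq e^{-0.9v}\leq(1+v^2)^{-1}$. Hence
\begin{equation*}
|\Gamma(s)z^{-s}|\leq3.5e\sqrt{x/T}\,(1+v^2)^{-1}.
\end{equation*}
By \eqref{LLeq}, the last term of \eqref{melleq} is at most $2.41\LL^2\sqrt{xT}$ in absolute value.

For $(n,q)=1$ we expand $e(an/q)$ in characters. The Gauss sums have modulus at most $\sqrt q$, and that of $\chi_0$ equals $\mu(q)$. The prime powers not coprime to $q$ contribute at most $\LL^2$. Therefore
\begin{equation}\label{primeeq}
\Bigg|\sum_n\Lambda(n)e^{-n/x}e(n\theta)-\frac{\mu(q)}{\varphi(q)z}\Bigg|\leq2.41\LL^2\sqrt{xqT}+\LL^2\leq6.6\LL^2x^{3/4}.
\end{equation}

It remains to treat $\Lambda_Q$. Let $V(u)=(1-e^{-1/x}e(u))^{-1}$, so that $|V(u)|\leq1/(3\|u\|)$ and
\begin{equation*}
\sum_{n\geq0}\Lambda_Q(n)e^{-n/x}e(n\theta)=\sum_{r\leq Q}\frac{\mu(r)}{\varphi(r)}\sideset{}{^*}\sum_{b\bmod r}V(\theta-b/r).
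\end{equation*}
If $b/r\not\equiv a/q\pmod 1$, then $\|\theta-b/r\|\geq1/(2qr)$. Moreover, for fixed $r$, the $j$-th closest fraction $b/r$ is at distance at least $(j-1)/(2r)$ from $\theta$. So the fractions other than $a/q$ contribute at most
\begin{equation*}
\sum_{r\leq Q}\frac{2r}{3\varphi(r)}(q+1+\log r)\leq2x^{3/4}.
\end{equation*}
If $q\leq Q$, the fraction $a/q$ contributes $\mu(q)V(y)/\varphi(q)$, and $|V(y)-1/z|\leq1$ because $|z|\leq1$. If $q>Q$, this fraction does not occur, but then $1/(\varphi(q)|z|)\leq x/\varphi(q)\leq\LL x^{3/4}$. In both cases \eqref{smootheq} follows from \eqref{primeeq}.
\end{proof}

\begin{proposition}\label{majprop}
If $\alpha\in\MM$, then $|S(\alpha)-S_0(\alpha)|\leq1.25\,\EE x$.
\end{proposition}
\begin{proof}
Put $G(h)=x^{-1}\sum_{0\leq n<x}(\Lambda(n)-\Lambda_Q(n))e(-hn/x)$. By Fourier inversion and \eqref{S0eq}, $S(\alpha)-S_0(\alpha)=x(\Sigma_1+\Sigma_2)$, where
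\begin{equation*}
\Sigma_1=\sum_{h\bmod x}G(h)F_\lambda(h/x),\qquad\Sigma_2=\sum_{\substack{q\leq Q\\q\nmid W}}\frac{\mu(q)}{\varphi(q)}\sideset{}{^*}\sum_{a\bmod q}F_\lambda(a/q).
\end{equation*}

We have $\sum_{n<x}\Lambda(n)^2\leq1.04\LL x$, since $\sum_{n\leq x}\Lambda(n)<1.04x$ by \cite[Theorem 12]{RS}. The dual form of \eqref{lseq} gives
\begin{equation*}
\sum_{0\leq n<x}|\Lambda_Q(n)|^2\leq(x+Q^2)\sum_{q\leq Q}\frac1{\varphi(q)}\leq(x+Q^2)(2+\LL/2)\leq0.502\LL x.
\end{equation*}
So $\sum_h|G(h)|^2\leq3\LL$ by Parseval's identity. H\"older's inequality and Lemmas \ref{momlem} and \ref{grhlem} now yield
\begin{align*}
|\Sigma_1|&\leq\max_h|G(h)|^{1/7}\Big(\sum_h|G(h)|^2\Big)^{3/7}\Big(\sum_hP_\lambda(h/x)^{7/4}\Big)^{4/7}\\
&\leq(14\LL^3x^{-1/4})^{1/7}(3\LL)^{3/7}(1.27x^{0.04884})^{4/7}\leq2.7\LL^{6/7}x^{-0.0078}.
\end{align*}
This is at most $0.01\EE$ for $g=2$, and at most $1.24\EE$ for $g=10$.

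For $\Sigma_2$, write $\alpha=b/(g-1)+\alpha'$ with $b\in\mathbb{Z}$ and $|\alpha'|\leq\alpha_0$. Consider a term with $q$ square-free and $g^{m-1}\leq q<g^m$, and put $y=a/q+b/(g-1)$. Then
\begin{equation*}
\alpha+g^ja/q\equiv\alpha'+g^jy\pmod 1.
\end{equation*}
Some prime factor of $q$ does not divide $g(g-1)$, so $\|g^jy\|\geq1/((g-1)q)$ for all $j\geq0$. If $\|u\|$ and $\|gu\|$ are both less than $1/(g+1)$, then $\|gu\|=g\|u\|$. Hence any $m+1$ consecutive values of $j$ include one with $\|g^jy\|\geq1/(g+1)$. For such $j$ we have $D(\alpha'+g^jy)\leq\delta$, where $\delta=0.65>\cos(5\pi/18)$ for $g=2$ and, by \eqref{Deq}, $\delta=0.48$ for $g=10$. Thus \eqref{prodeq} gives
\begin{equation*}
P_\lambda(a/q)\leq P_{2m}(a/q)\,\delta^{\lambda/(m+1)-3}.
\end{equation*}
As $q/\varphi(q)\leq0.37\LL$, it follows from \eqref{fareyeq} and the arithmetic--geometric mean inequality that
\begin{align*}
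|\Sigma_2|&\leq0.37\LL\cdot4.4g^{2-2\eta}\delta^{-3}\sum_{1\leq m\leq\lambda/4+1}g^{-(1-2\eta)(m+1)}\delta^{\lambda/(m+1)}\\
&\leq1.63g^{2-2\eta}\delta^{-3}\LL\,(\lambda/4+1)\exp\left(-2\sqrt{(1-2\eta)\log(1/\delta)\LL}\right).
\end{align*}
For $g=2$ this is at most $5\LL^2\exp(-0.43\sqrt\LL)\leq0.3\EE$. For $g=10$ it is at most $30\LL^2\exp(-0.81\sqrt\LL)\leq0.001\EE$.
\end{proof}

\section{The minor arcs}\label{sectmin}
Throughout this section $\alpha\notin\MM$. We estimate linear and bilinear sums, and then combine them using Vaughan's identity.

\subsection{Linear sums}
\begin{lemma}\label{typeIlem}
We have
\begin{equation*}
\sum_{d\leq U}\max_{y\leq x}\Bigg|\sum_{1\leq m<y/d}f(dm)\Bigg|\leq71\LL x^{1-3\gamma/4}.
\end{equation*}
\end{lemma}
\begin{proof}
Let $\ell=\lceil3\lambda/4\rceil$. Split $[0,y)$ into intervals $[vg^\ell,(v+1)g^\ell)$ and one shorter interval, and detect multiples of $d$ with additive characters. Since $f(vg^\ell+n)=f(v)f(n)$ for $0\leq n<g^\ell$, the inner sum has modulus at most
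\begin{equation*}
\frac xd\sum_{a\bmod d}P_\ell(a/d)+\frac{3g^\ell}{d}.
\end{equation*}
Reducing $a/d$ to lowest terms, and using $1+\log U\leq\LL/3$, we bound the sum in the lemma by
\begin{equation*}
\frac{\LL}{3}\Bigg(x\sum_{q\leq U}\frac1q\sideset{}{^*}\sum_{a\bmod q}P_\ell(a/q)+3g^\ell\Bigg).
\end{equation*}
If $g^{m-1}\leq q<g^m$ and $q\leq U$, then $2m\leq\ell$, and Lemma \ref{suplem} gives $P_\ell(a/q)\leq1.14g^{-\gamma(\ell-2m)}P_{2m}(a/q)$. By \eqref{fareyeq}, the sum over $q$ is at most
\begin{equation*}
4.4\cdot1.14\,g^{1-\gamma\ell}\sum_{m\geq1}g^{-(1-2\eta-2\gamma)m}\leq211x^{-3\gamma/4}.
\end{equation*}
As $3g^\ell\leq x^{1-3\gamma/4}$, the lemma follows.
\end{proof}

\subsection{Bilinear sums}
The opening steps of the next proof, namely van der Corput's method, removal of the high digits and Fourier expansion, are those of Mauduit and Rivat \cite{MR}. The estimate \eqref{nueq} is what allows us to keep the whole exponent $\gamma$.

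\begin{lemma}\label{typeIIlem}
Let $U\leq M\leq\sqrt x$ and $|a_m|,|b_n|\leq1$. Then
\begin{equation*}
\Bigg|\sum_{M<m\leq2M}\ \sum_{1\leq n<x/m}a_mb_nf(mn)\Bigg|\leq x\left(C_0M^{-\gamma}+2.6x^{-\tau}\right).
\end{equation*}
\end{lemma}
\begin{proof}
Put $N=x/M$, $H=M/5$ and $R=\lceil x^{2\tau}\rceil$. Let $\ell$ be the least integer with $g^\ell\geq Mx^{3\tau}$. The function
\begin{equation}\label{felleq}
f_\ell(n)=\sum_{g^\ell y=0}F_\ell(y)e(-ny)
\end{equation}
has period $g^\ell$ and agrees with $f$ on $[0,g^\ell)$.

Partition $\mathbb{Z}$ into blocks $I$ of $R$ consecutive integers, in one of the $R$ possible ways. Call $(m,I)$ \emph{good} if $I\subset[1,x/m)$ and $\lfloor mn/g^\ell\rfloor$ is constant for $n\in I$. For each $m$, at most $x/g^\ell+2$ of the blocks meeting $[1,x/m)$ fail to be good. Their total contribution is at most
\begin{equation}\label{badeq}
(M+1)R(x/g^\ell+2)\leq1.01x^{1-\tau}.
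\end{equation}
Let $\Sigma$ be the contribution of the good pairs. There are at most $\sum_mx/(mR)\leq0.7x/R$ of these, and on each of them $f(mn)/f_\ell(mn)$ does not depend on $n$. Let $w$ be the majorant of $[M,2M]$ in \eqref{seleq}, which has total mass $1.2M$. By the Cauchy--Schwarz inequality,
\begin{equation*}
|\Sigma|^2\leq\frac{0.7x}{R}\sum_{I\subset[1,N)}\ \sum_{n,n'\in I}|C(n,n')|,\qquad C(n,n')=\sum_{m\in\mathbb{Z}}w(m)f_\ell(mn)\overline{f_\ell(mn')}.
\end{equation*}
Two integers at distance $r<R$ share a block in exactly $R-r$ of the partitions. By averaging, we can therefore choose the partition so that
\begin{equation}\label{vdceq}
|\Sigma|^2\leq0.84x^2\left(\frac1R+\Delta\right),\qquad\Delta=\max_{1\leq r<R}\frac{1}{1.2MN}\sum_{1\leq n<N}|C(n+r,n)|.
\end{equation}

Fix a value of $r$ attaining the maximum. By \eqref{felleq} and \eqref{seleq},
\begin{equation*}
\Delta\leq\sum_{g^\ell y_1=g^\ell y_2=0}P_\ell(y_1)P_\ell(y_2)\,\frac{\#\{1\leq n<N:\ \|n(y_1-y_2)+ry_1\|<1/H\}}{N}.
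\end{equation*}
Let $d$ be the order of $y_1-y_2$. The condition on $n$ has period $d$. In each period it has at most one solution if $d\leq H/2$, and at most $4d/H$ solutions otherwise. It has no solution unless
\begin{equation}\label{solveq}
\|rg^{j(d)}y_1\|<g^{j(d)}/H,
\end{equation}
as we see on multiplying by $g^{j(d)}$. At most $N/d+1$ periods cover the range of $n$. So the fraction above is at most $1/d+(4/H)(1+g^\ell/N)$, and it vanishes if \eqref{solveq} fails. Accordingly we write $\Delta\leq\Delta_1+\Delta_2$, where $\Delta_1$ comes from the term $1/d$.

By \eqref{l1eq} and $g^\ell<gMx^{3\tau}$,
\begin{equation*}
\Delta_2\leq22g^{2\eta\ell}\left(\frac1M+\frac{g^\ell}{x}\right)\leq22\left(g^{2\eta}x^{6\eta\tau-0.33(1-2\eta)}+g^{1+2\eta}x^{(1+2\eta)(1/2+3\tau)-1}\right).
\end{equation*}
The two exponents of $x$ are $-0.018$ and $-0.01588\ldots$ for $g=2$, and $-0.0405$ and $-0.03426$ for $g=10$. Since $\lambda\geq\lambda_0$, in both cases
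\begin{equation}\label{D2eq}
\Delta_2\leq2x^{-2\tau}.
\end{equation}

In $\Delta_1$ we group the pairs by $d$ and by the common value $\theta=g^{j(d)}y_1=g^{j(d)}y_2$. By \eqref{prodeq} and \eqref{solveq},
\begin{equation}\label{D1eq}
\Delta_1\leq\sum_{d\mid g^\ell}\frac{\kappa(d)}{d}\nu_{j(d)},\qquad\nu_j=\sum_{\substack{g^{\ell-j}\theta=0\\\|r\theta\|<g^j/H}}P_{\ell-j}(\theta)^2.
\end{equation}
Let $j_0$ be the largest integer with $g^{j_0}\leq H/2$. We claim that
\begin{equation}\label{nueq}
\nu_j\leq1.3\,\frac{2g-1}{g-1}\,g^{-2\gamma(j_0-j-1)}.
\end{equation}
For $j\geq j_0$ this is clear, since $\nu_j\leq1$ by \eqref{parseq}. So suppose that $u=j_0-j-1\geq0$, and define $v\geq0$ by $g^{v-1}<r\leq g^v$. As $g^{v+j_0-1}<RM/10\leq g^\ell$, the integer $\ell'=\ell-j-u-v$ is non-negative, and
\begin{equation*}
P_{\ell-j}(\theta)^2=P_v(\theta)^2\,P_u(g^v\theta)^2\,P_{\ell'}(g^{u+v}\theta)^2.
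\end{equation*}
The middle factor is at most $1.3g^{-2\gamma u}$ by Lemma \ref{suplem}. Every $\theta$ counted in $\nu_j$ lies in one of the $r$ arcs
\begin{equation*}
\|\theta-b/r\|<g^{-u-1}/(2r)\qquad(b\bmod r).
\end{equation*}
Each arc is shorter than $g^{-u-v}$, so multiplication by $g^{u+v}$ is injective on it. By \eqref{parseq}, the last factor sums to at most $1$ over the points $\theta$ in any one arc. Points in different arcs are at distance at least $(1-1/g)/r$. By \eqref{lseq}, the suprema of the first factor on the arcs therefore sum to at most
\begin{equation*}
g^{-v}\left(g^v+\frac{gr}{g-1}\right)\leq\frac{2g-1}{g-1}.
\end{equation*}
This proves \eqref{nueq}.

Since $g^{j_0-1}>M/(10g^2)$, it follows from \eqref{D1eq}, \eqref{nueq} and Lemma \ref{pairlem} that
\begin{equation*}
\Delta_1\leq1.3\,\frac{2g-1}{g-1}\,(10g^2)^{2\gamma}K_0\,M^{-2\gamma}.
\end{equation*}
The coefficient of $M^{-2\gamma}$ is less than $111$ for $g=2$ and less than $63.3$ for $g=10$. Thus $0.84\Delta_1\leq C_0^2M^{-2\gamma}$. By \eqref{vdceq} and \eqref{D2eq} we get $|\Sigma|\leq x(C_0M^{-\gamma}+1.59x^{-\tau})$, and adding \eqref{badeq} completes the proof.
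\end{proof}

\subsection{The sum over primes}
\begin{proposition}\label{minprop}
If $\alpha\notin\MM$, then $|S(\alpha)|+|S_0(\alpha)|\leq0.75\,\EE x$.
\end{proposition}
\begin{proof}
Let a subscript indicate restriction to the range shown. Vaughan's identity \cite[\S13.4]{IK} can be written as
\begin{equation*}
\Lambda=\Lambda_{\leq U}+\mu_{\leq U}*\log-\,c_1*1+\mu_{>U}*c_2,\qquad c_1=\mu_{\leq U}*\Lambda_{\leq U},\quad c_2=\Lambda_{>U}*1.
\end{equation*}
Here $|c_1(n)|,|c_2(n)|\leq\log n$, the function $c_1$ is supported on $n\leq U^2$, and $c_2$ is supported on $n>U$.

The first term contributes at most $U\LL$ to $S(\alpha)$. Next take the second term together with the part $d\leq U$ of $\sum_{dm<x}c_1(d)f(dm)$. By partial summation and Lemma \ref{typeIlem}, these contribute at most
\begin{equation*}
(2\LL+0.33\LL)\cdot71\LL x^{1-3\gamma/4}\leq0.01\LL^2x^{1-\tau}.
\end{equation*}
The part with $d>U$ and $m\leq U$ is trivially at most $0.66\LL U^3=0.66\LL x^{0.99}$.

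Two bilinear sums over $m,n>U$, $mn<x$ remain. In each, one coefficient is bounded by $1$, and the other by $0.66\LL$ or $0.67\LL$ respectively. We split each sum according to whether $m\leq\sqrt x$ or $m>\sqrt x$. In the latter case $n<\sqrt x$, and we exchange the roles of $m$ and $n$. We then apply Lemma \ref{typeIIlem} with $M=2^iU\leq\sqrt x$. There are at most $\LL/4$ values of $i\geq0$, so the bilinear sums contribute at most
\begin{equation*}
2.66\LL x\left(\frac{C_0x^{-0.33\gamma}}{1-2^{-\gamma}}+0.65\LL x^{-\tau}\right).
\end{equation*}
Finally, $|S_0(\alpha)|\leq10x^{1-\gamma}$ by \eqref{S0eq} and Lemma \ref{suplem}. Altogether,
\begin{equation*}
\frac{|S(\alpha)|+|S_0(\alpha)|}{x}\leq\frac{2.66C_0}{1-2^{-\gamma}}\LL x^{-0.33\gamma}+1.8\LL^2x^{-\tau}+0.66\LL x^{-0.01}.
\end{equation*}
It suffices to compare this with $\EE$ at $\lambda=\lambda_0$. For $g=2$ the right-hand side is then below $10^{-5}<0.04\EE$. For $g=10$ its three terms are below $0.00464$, $0.00044$ and $0.00023$, and their sum is less than $0.72\EE$.
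\end{proof}

\section{Proofs of the main results}\label{sectproof}
\begin{proof}[Proof of Theorem \ref{mainthm}]
The difference to be estimated equals
\begin{equation*}
\int_0^1(S(\alpha)-S_0(\alpha))e(-k\alpha)\,\mathrm{d}\alpha.
\end{equation*}
As $\MM$ has measure less than $1/2$, Propositions \ref{majprop} and \ref{minprop} bound its modulus by $\frac12(1.25+0.75)\EE x=\EE x$.
\end{proof}

Proper prime powers contribute at most $\LL\sqrt x$ to the first sum in Theorem \ref{mainthm}. So there is a prime $p<x$ with $s_g(p)=k$ whenever the main term exceeds $\EE x+\LL\sqrt x$. We also note that $\sqrt\lambda(\EE+\LL/\sqrt x)$ decreases for $\lambda\geq\lambda_0$.

\begin{proof}[Proof of Theorem \ref{binthm}]
By (C1) we may suppose that $k\geq3000$. Take $g=2$ and $\lambda=2k$. The main term in Theorem \ref{mainthm} is
\begin{equation*}
2\binom{2k-1}{k-1}=\binom{2k}{k}\geq\frac{4^k}{2\sqrt k}>\frac{0.7x}{\sqrt\lambda},
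\end{equation*}
whereas $\EE x+\LL\sqrt x<0.03x/\sqrt\lambda$. Hence there is a prime $p<4^k$ with $s_2(p)=k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{decthm}]
A number with digit sum $1$ is a power of $10$, and a number whose digit sum is a multiple of $3$ is itself a multiple of $3$. So the stated condition is necessary. The primes $2,3,13,5,7,17,19$ have digit sums $2,3,4,5,7,8,10$. By (C2), it remains to treat $k\geq2996$ with $3\nmid k$.

Choose an integer $\ell$ with $|k-5-4.5\ell|\leq2.25$, and put $\lambda=\ell+1$. Then $\lambda\geq666$. Let $N(j)$ be the number of integers $0\leq n<10^\ell$ with $s_{10}(n)=j$. As $3\nmid k$, the main term in Theorem \ref{mainthm} is
\begin{equation}\label{decmaineq}
\tfrac{15}{4}\big(N(k-1)+N(k-3)+N(k-7)+N(k-9)\big).
\end{equation}
Each argument $j$ here satisfies $|j-4.5\ell|\leq6.25$, and
\begin{equation*}
\frac{N(j)}{10^\ell}=\int_{-1/2}^{1/2}\left(\frac{\sin10\pi y}{10\sin\pi y}\right)^\ell\cos\big(2\pi(j-4.5\ell)y\big)\,\mathrm{d}y.
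\end{equation*}
Put $b=c/2=33\pi^2/2$. The cosine is at least $1-5by^2$. The quotient of sines is the mean of $\cos(2\pi(a-4.5)y)$ over the digits $a$, so it is at least $1-by^2$. It is also non-negative for $|y|\leq1/10$. Using \eqref{Deq} and $b^{-1/2}<1/10$, we obtain
\begin{align*}
\frac{N(j)}{10^\ell}&\geq\int_{|y|\leq b^{-1/2}}(1-by^2)^\ell\,\mathrm{d}y-5b\int_{-\infty}^\infty y^2e^{-b\ell y^2}\,\mathrm{d}y-3^{-\ell}\\
&=\sqrt{\frac\pi b}\left(\frac{\Gamma(\ell+1)}{\Gamma(\ell+3/2)}-\frac{5}{2\ell^{3/2}}\right)-3^{-\ell}\geq\frac{0.138}{\sqrt\lambda}.
\end{align*}
In the last step we used $\Gamma(\ell+3/2)\leq\sqrt{\ell+1}\,\Gamma(\ell+1)$, which follows from log-convexity. Thus \eqref{decmaineq} is at least $0.207x/\sqrt\lambda$. On the other hand, $\EE x+\LL\sqrt x<0.194x/\sqrt\lambda$ for $\lambda\geq666$. Hence there is a prime $p<10^\lambda$ with $s_{10}(p)=k$.
\end{proof}

\section{Possible improvements}\label{sectimp}
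We close with three directions for further work.

\subsection{Smaller thresholds}
The values of $\lambda_0$ were chosen to meet (C1) and (C2). In base $10$, the limiting feature is the balance between Lemma \ref{momlem}, which favours small $\alpha_0$, and Lemma \ref{suplem}, which favours large $\alpha_0$. A decomposition of $\Lambda$ whose coefficients are bounded on average could remove a factor of $\LL$ from Proposition \ref{minprop} and ease this balance. In base $2$, a smaller value of $\eta$ would be more useful.

\subsection{Other bases}
Lemma \ref{conclem} holds in every base, and the proofs of Lemmas \ref{momlem} and \ref{suplem} depend on $g$ only through a few numerical inequalities. We therefore expect that the exceptions to Theorem \ref{dmrthm} can be determined in any other small base. For composite $g$, this would require an analogue of Lemma \ref{pairlem}.

\subsection{Infinitely many primes with a given digit sum}
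Theorem \ref{mainthm} detects primes only when $|k-(g-1)\lambda/2|$ is at most a constant multiple of $\lambda^{3/4}$. It therefore gives finitely many primes for each $k$. Our method says nothing about whether some fixed $k$ is the digit sum of infinitely many primes.

\end{document}
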